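\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{braket}

\begin{document}

\title{Time-Reversal-Symmetric Photon Trains and the Capacity of a Free-Space Link between Two Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how many qubits per unit time one atom can transfer to a distant atom which absorbs all of its light. For atoms with decay rate $\Gamma$, each attached to a quantum memory, this capacity is exactly $\Gamma W(\nu/e)/\ln 2$, where $W$ is the Lambert function and $\nu$ is the number of polarizations. This is $0.4017\,\Gamma$ for $\nu=1$ and $0.668\,\Gamma$ for $\nu=2$. Explicit trains of overlapping time-symmetric photons reach $2\Gamma/5$ and $2\Gamma/3$, and they transfer $n$ qubits with error $\epsilon$ in a time of order $n+\ln(1/\epsilon)$. We also find the exact optimum for separate single-photon wave packets. These need a time of order $n\ln(n/\epsilon)$ and stay below half the capacity even with optimal error correction. Letting light escape can raise the rate by at most a factor of four.
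\end{abstract}

\maketitle

A quantum network has to move the states of matter qubits between its nodes both faithfully and quickly. In the standard deterministic method, due to Cirac et al.\ \cite{Cirac}, a qubit is mapped onto a time-symmetric photon whose absorption is the mirror image of its emission. A single atom can absorb a suitably shaped photon even without a cavity \cite{Stobinska}. Trautmann, Alber, Agarwal, and Leuchs \cite{TAAL} showed that stimulated Raman adiabatic passage (STIRAP) then permits high-fidelity transfer between atoms in the foci of two parabolic mirrors. As no cavity enhances the coupling, the speed of such a link is set by the spontaneous decay rate $\Gamma$. The Gaussian wave packets of Ref.~\cite{TAAL} occupy tens of lifetimes per qubit.

Much is known about shortening an individual transfer. With couplings bounded by $\Gamma$, errors of order $e^{-\Gamma T/2}$ can be reached in a time $T$ \cite{Jahne,Korotkov}, and finite-time bounds are available for photon sources \cite{Tissot,Hughes}. Recent protocols do better by using echoes in short links \cite{Jiang,Deng}, which a long free-space link does not provide. Several qubits can be sent at once by frequency multiplexing with several emitters per node \cite{Penas}. Orthogonal temporal modes have been emitted and absorbed selectively \cite{Sunada,Hernandez}, but their simultaneous use at one carrier frequency was found to suffer from cross talk \cite{Penas}.

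However, these results do not tell how much quantum information a given pair of atoms can exchange per lifetime. Optimal rates have been studied for direct Hamiltonian couplings \cite{Dur,BHLS} and spin chains \cite{Rossini}. For dissipative links, bounds are known on the time needed to stabilize one entangled state \cite{Pocklington,Venkataraman}. To our knowledge the optimal transfer rate has not been found for atoms coupled by spontaneous emission.

In the following this rate is determined for all protocols which, like those of Refs.~\cite{Cirac,TAAL}, aim at complete absorption. We first optimize the single-photon protocol exactly. We then construct a train of overlapping photons which is about twice as fast as our upper bound for separate photons with error correction. A second protocol attains the capacity, and a matching bound is proved for memories of arbitrary size. The multiphoton protocols require more local control than Ref.~\cite{TAAL}, but they use the same radiating transitions and need neither classical communication nor prior entanglement.

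We consider the ideal link of Ref.~\cite{TAAL}. Each atom has a ground state $\ket{g}$ and excited states $\ket{r_\lambda}$, $\lambda=1,\dots,\nu\le3$, which decay to $\ket g$ at rate $\Gamma$ into orthogonal modes. The mirrors direct these modes onto the second atom. The basic and the polarization-encoded schemes of Ref.~\cite{TAAL} have $\nu=1$ and $\nu=2$. Each node may also contain nonradiating levels and a memory of any finite dimension. We allow arbitrary integrable local Hamiltonians $H_A(t)$ and $H_B(t)$, and also instantaneous local unitaries. Light leaving the receiver escapes and does not return to the sender.

Let $A_\lambda$ and $B_\lambda$ denote the operator $\sqrt\Gamma\ket{g}\bra{r_\lambda}$ of sender and receiver. Products without indices are summed over polarizations, e.g., $B^\dagger A=\sum_\lambda B_\lambda^\dagger A_\lambda$. We set $\hbar=1$ and remove the propagation delay. In the rotating wave and Markov approximations the nodes obey the cascaded master equation \cite{Cascade}
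\begin{align}
\dot\rho&=G\rho+\rho G^\dagger+\sum_\lambda J_\lambda\rho J_\lambda^\dagger,\quad J_\lambda=A_\lambda+B_\lambda,\nonumber\\
G&=-i(H_A+H_B)-\tfrac12A^\dagger A-\tfrac12B^\dagger B-B^\dagger A .
\label{master}
\end{align}
The operator $G$ generates the contractive evolution in which no photon escapes. The escaping flux is $\langle J^\dagger J\rangle\le2\Gamma$.

Initially the nodes are uncorrelated, and the sender holds $n$ qubits which form a maximally entangled state $\Phi$ with an inaccessible reference. A transfer succeeds if no photon escapes and if, at time $T$, the reference and $n$ designated qubits of the receiver are found in $\Phi$. Let $\epsilon$ be the failure probability. The capacity $C$ is the supremum of the rates $n/T$ attainable with $T\to\infty$ and $\epsilon\to0$. Our main result is
\begin{equation}
C=\frac{c_\nu\Gamma}{\ln2},\qquad c_\nu=W(\nu/e),
\label{main}
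\end{equation}
that is, $c_\nu e^{c_\nu}=\nu/e$. The values are $c_1\approx0.2785$, $c_2\approx0.463$, and $c_3\approx0.604$. These constants enter through the inequality
\begin{equation}
y\ln(x/y)\le c_\nu\,(y+x/\nu)\qquad(x,y>0),
\label{tangent}
\end{equation}
which follows by bounding the logarithm by its tangent at $x/y=\nu/c_\nu$.

To obtain a benchmark, let us first optimize the transfer by one photon. In this derivation we put $\Gamma=1$. As in Ref.~\cite{TAAL}, each node has an undriven ground state and, for each polarization, a set of levels carrying one excitation. These levels may be coupled in any way. Let $f(t)$ be the emitted amplitude. The excitation is still in the sender with probability $x(t)=1-\int_0^t|f|^2dt'$. Since $|f|^2$ is the population of $\ket r$, we have
\begin{equation}
|f(t)|^2\le x(t).
\label{constraint}
\end{equation}
The receiver ends in a given normalized one-excitation state $\ket z$ with probability $\eta=|\int_0^Tuf\,dt|^2$. Here $u(t)=\bra zK(T,t)\ket r$, and $K$ is the propagator generated by $-iH_B-B^\dagger B/2$. The vector $K^\dagger(T,T-t)\ket z$ evolves like the state of a sender with Hamiltonian $-H_B(T-t)$. Hence $u(T-t)$ also obeys a constraint of the form (\ref{constraint}).

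For $T\ge1$ define $d\in(0,1]$ by $T=d+2\ln(1/d)$, and let $t_\pm=(T\pm d)/2$. We introduce the continuous functions
\begin{equation*}
\begin{array}{c|ccc}
 &[0,t_-]&[t_-,t_+]&[t_+,T]\\ \hline
w&e^{-d/2}&e^{t-T/2}&e^{d/2}\\
v/w&1&1-t+t_-&1-e^{t-T}
\end{array}
\end{equation*}
They satisfy $\dot v=v-w\le0$, $v(T)=0$, and $w(T-t)=1/w(t)$. Equation (\ref{constraint}) gives
\begin{equation*}
\frac{d}{dt}(vx)=(v-w)x-v|f|^2\le-w|f|^2 .
\end{equation*}
Thus $\int w|f|^2dt\le v(0)=e^{-d/2}$, and likewise $\int|u|^2w^{-1}dt\le e^{-d/2}$. The Cauchy-Schwarz inequality yields $\eta\le e^{-d}$.

Equality holds for
\begin{equation*}
f(t)=u(T-t)=(2-d)^{-1/2}e^{-|t-t_-|/2},
\end{equation*}
as direct integration shows. This wave packet obeys Eq.~(\ref{constraint}), with equality for $t\ge t_-$. It is generated with one storage level of amplitude $c_s=(x-f^2)^{1/2}$, coupled to $\ket r$ with the integrable Rabi frequency $\Omega=-2\dot c_s/f$, because then $\dot f=(\Omega c_s-f)/2$. A local rotation sets the initial amplitudes. For $\Gamma T\ge1$ the best single-photon efficiency is therefore the root $\eta\ge1/e$, $\eta<1$, of
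\begin{equation}
\eta\,(\ln\eta)^2=e^{-\Gamma T}.
\label{single}
\end{equation}
For shorter times $\eta\le1/e$, since $f$ and $u$ can be extended by zero. The two-sided exponential shape and the asymptotic law $1-\eta\simeq e^{-\Gamma T/2}$ are known \cite{Korotkov}. Equation (\ref{single}) adds the exact optimum over all level schemes and pulses. Sending $n$ qubits one after another with total error $\epsilon$ consequently takes about $2n\ln(n/\epsilon)$ lifetimes.

Error correction removes the logarithm but does not reach the rate (\ref{main}). Suppose that the nodes are reset after each wave packet and that an arbitrary quantum code is used across the wave packets. Each use is at best an amplitude damping channel of efficiency $\eta$ on the vacuum and $\nu$ one-photon states. Its quantum capacity $Q$ vanishes for $\eta\le1/2$. Otherwise the channel is degradable, and $Q$ is the maximal coherent information of one use \cite{DevetakShor,Giovannetti}. By concavity and $U(\nu)$ symmetry it suffices to consider inputs with eigenvalues $1-p,p/\nu,\dots,p/\nu$. Their entropy is
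\begin{equation*}
s(p)=-(1-p)\ln(1-p)-p\ln(p/\nu).
\end{equation*}
Equation (\ref{tangent}) implies $s'(p)\le c_\nu/p$, so that
\begin{align*}
Q\ln2&=\max_p\,[s(\eta p)-s((1-\eta)p)]\\
&\le c_\nu\ln\frac{\eta}{1-\eta}\le c_\nu\ln\frac1d<\frac{c_\nu\Gamma T}2 .
\end{align*}
Every such scheme, whatever its pulses and its code, thus has a rate
\begin{equation}
Q/T<C/2 .
\label{half}
\end{equation}

To go beyond this limit we keep the two memories in an entangled dark state while many photons pass between them. The underlying idea is that of the coherent quantum absorber \cite{Cirac,Stannigel,Yang}. The difficulty is to realize both emitter and absorber with a fixed atomic transition. Let $L_\lambda(t)$ and $M_\lambda(t)$ be smooth families of operators on the memories of sender and receiver, with
\begin{equation}
L_\lambda L_{\lambda'}=M_\lambda M_{\lambda'}=0,\quad L^\dagger L<\Gamma,\quad M^\dagger M<\Gamma .
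\label{allowed}
\end{equation}
We embed the memory of the sender into its node by the isometry
\begin{equation*}
V_A=\ket g\otimes\sqrt{1-L^\dagger L/\Gamma}+\Gamma^{-1/2}\sum_\lambda\ket{r_\lambda}\otimes L_\lambda .
\end{equation*}
It generalizes the STIRAP dark state of Ref.~\cite{TAAL}. We define $V_B$ in the same way from $M_\lambda$. Conditions (\ref{allowed}) imply $A_\lambda V_A=V_AL_\lambda$ and $B_\lambda V_B=V_BM_\lambda$. Put
\begin{align*}
Z_A&=\dot V_A+\tfrac12(A^\dagger AV_A-V_AL^\dagger L),\\
Z_B&=\dot V_B-\tfrac12(B^\dagger BV_B-V_BM^\dagger M).
\end{align*}
For $X=A,B$ the operator $V_X^\dagger Z_X=V_X^\dagger\dot V_X$ is anti-Hermitian. Therefore
\begin{equation}
H_X=i\big(Z_XV_X^\dagger-V_XZ_X^\dagger-V_XV_X^\dagger Z_XV_X^\dagger\big)
\label{control}
\end{equation}
is Hermitian and satisfies $-iH_XV_X=Z_X$. Let $V=V_A\otimes V_B$ and $D=(M^\dagger M-L^\dagger L)/2$. Writing the last two terms of $G$ as $B^\dagger B/2-B^\dagger J$, we find for any memory vector $\chi(t)$
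\begin{align}
(\partial_t-G)V\chi={}&V(\dot\chi-D\chi)\nonumber\\
&+\sum_\lambda B_\lambda^\dagger V(L_\lambda+M_\lambda)\chi .
\label{residual}
\end{align}
Consequently, if
\begin{equation}
(L_\lambda+M_\lambda)\chi=0,\qquad\dot\chi=D\chi,
\label{dark}
\end{equation}
then $V\chi$ solves Eq.~(\ref{master}) and no photon escapes. No adiabatic approximation is involved. Local unitaries apply $V$ at the beginning and undo it at the end.

Our first protocol sends a word letter by letter, with one photon per letter. Time is divided into short slots of length $h$, labeled cyclically by $j=1,\dots,\mu$. A letter is a pair $(j,\lambda)$ of a slot label and a polarization. A word is called admissible if neighboring letters have different slot labels. Each memory is spanned by the admissible words of length at most $m$, where $m\ge2$. The message is any superposition of admissible words of length $m$. There are more than $[\nu(\mu-1)]^m$ of them.

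For a word $\sigma_1\dots\sigma_m$ we aim at the trajectory
\begin{equation}
\chi(t)=\sum_{k=0}^m\sqrt{p_k(t)}\,\ket{\sigma_{k+1}\dots\sigma_m}_A\ket{\sigma_1\dots\sigma_k}_B ,
\label{train}
\end{equation}
extended linearly to all messages and to the reference. The number $k$ of letters already delivered is thus in a coherent superposition. We choose $p_k=F_k-F_{k+1}>0$ with $F_0=1$, $F_{m+1}=0$, and
\begin{equation*}
F_k(t)=\frac1{1+e^{-\kappa(t-t_k)}},\qquad t_k=\frac\ell\kappa+(k-1)\tau
\end{equation*}
for $1\le k\le m$. The positive parameters $\kappa$, $\tau$, and $\ell$ are fixed below, and the duration is $T=(m-1)\tau+2\ell/\kappa$. We define the couplings
\begin{equation*}
a_k=(\dot F_k/p_{k-1})^{1/2},\qquad b_k=(\dot F_k/p_k)^{1/2}.
\end{equation*}
They are time reverses of each other, $a_k(t)=b_{m+1-k}(T-t)$. Averaged over the slots, photon $k$ has the symmetric intensity profile $\dot F_k=(\kappa/4)\,\mathrm{sech}^2[\kappa(t-t_k)/2]$.

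In slot $j$ the following operators are used. If the word of the sender has length $m-k+1$ and begins with $(j,\lambda)$, then $L_{j\lambda}$ deletes this letter and multiplies by $\sqrt\mu\,a_k$. If the word of the receiver has length $k$ and ends with $(j,\lambda)$, then $M_{j\lambda}$ deletes this letter and multiplies by $-\sqrt\mu\,b_k$. All other words are annihilated. Two deletions with the same $j$ are impossible in an admissible word. This gives the first condition in Eq.~(\ref{allowed}), and it is the reason why a saturable atom can handle overlapping photons.

For each $j$ the operators $L^\dagger L$ and $M^\dagger M$ are diagonal, with nonzero entries $\mu a_k^2$ and $\mu b_k^2$. For $1\le k<m$ one has $p_k=(1-e^{-\kappa\tau})F_k(1-F_{k+1})$. Together with $\dot F_k=\kappa F_k(1-F_k)$ and $F_{k+1}<F_k$ this gives
\begin{equation*}
a_{k+1}^2,\ b_k^2<\frac\kappa{1-e^{-\kappa\tau}}\le\kappa+\frac1\tau .
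\end{equation*}
At the ends, $a_1^2=\kappa F_1$ and $b_m^2=\kappa(1-F_m)$ are smaller than $\kappa$. All of Eq.~(\ref{allowed}) therefore holds if $\kappa+1/\tau=\Gamma/\mu$.

The relation $a_k\sqrt{p_{k-1}}=b_k\sqrt{p_k}$ implies $(L_{j\lambda}+M_{j\lambda})\chi=0$ in every slot. Let $D_j$ be the operator $D$ of slot $j$, and let $\bar D=\sum_jD_j/\mu$. The operator $\bar D$ multiplies term $k$ of Eq.~(\ref{train}) by $(b_k^2-a_{k+1}^2)/2=\dot p_k/(2p_k)$, where $b_0=a_{m+1}=0$. Hence $\dot\chi=\bar D\chi$, so the second condition in Eq.~(\ref{dark}) holds on average.

The error of this averaging vanishes with $h$. Within each slot we apply the Hamiltonians (\ref{control}), and at its end local unitaries convert the current isometries into those of the next slot. Consider
\begin{equation*}
\xi(t)=\int_0^t\big(D_{j(t')}-\bar D\big)\chi(t')\,dt' .
\end{equation*}
Every full cycle of slots contributes $O(h^2)$. Thus $\xi=O(h)$ uniformly on $[0,T]$ when the other parameters are fixed. Since $\partial_t(\chi+\xi)=D_j\chi$, inserting $\chi+\xi$ into Eq.~(\ref{residual}) leaves only terms proportional to $\xi$. As $G$ generates contractions, $V\chi(0)$ evolves into $V\chi(T)+O(h)$.

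The actual initial state is the normalized term $k=0$ of Eq.~(\ref{train}), and the desired final state is the normalized term $k=m$. Their infidelities with $\chi(0)$ and $\chi(T)$ both equal $1/(1+e^\ell)$. The square root of the infidelity is a metric on pure states, and the evolution including the escaped field is isometric. The square root of the failure probability is therefore at most $2(1+e^\ell)^{-1/2}+o(1)$ as $h\to0$. For $\ell=\ln(4/\epsilon)$ and sufficiently small $h$, every message is transferred with failure probability below $\epsilon$. The choice $\kappa\tau=[2\ell/(m-1)]^{1/2}$ gives the duration
\begin{equation}
T=\frac\mu\Gamma\left(\sqrt{m-1}+\sqrt{2\ln(4/\epsilon)}\right)^2 .
\label{time}
\end{equation}

For $(\nu,\mu)=(1,5)$ and $(2,3)$ each photon carries two qubits. The asymptotic rates are $2\Gamma/5$ and $2\Gamma/3$, both within $0.5\%$ of Eq.~(\ref{main}). The exponential tails which determine the error occur only at the two ends of the whole message. For example, with two polarizations Eq.~(\ref{time}) gives about $404$ lifetimes for $100$ qubits and $\epsilon=10^{-4}$. According to Eq.~(\ref{single}), $100$ optimally shaped polarization qubits sent in turn need about $2760$ lifetimes.

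The remaining gap is closed by a second protocol, which uses a quantum code. Its elementary step acts on one memory cell in each node, with levels $\ket0$ and $\ket\lambda$. Choose $0<y_0<x_0$ with $x_0+y_0<1$ and a flux $0<\varphi<\Gamma y_0$. With $x=x_0-\varphi t$ and $y=y_0+\varphi t$ we take
\begin{equation*}
L_\lambda=\sqrt{\varphi/x}\,\ket0\bra\lambda,\qquad M_\lambda=-\sqrt{\varphi/y}\,\ket0\bra\lambda .
\end{equation*}
Conditions (\ref{allowed}) hold up to the time $t_*=(x_0-y_0)/\varphi$. Define an isometry $U_t$ by
\begin{equation*}
U_t\ket0=\ket{0,0},\qquad U_t\ket\lambda=\frac{\sqrt x\ket{\lambda,0}+\sqrt y\ket{0,\lambda}}{\sqrt{x+y}} .
\end{equation*}
For every fixed $\psi$ the vector $U_t\psi$ solves Eq.~(\ref{dark}). The step thus converts $U_0\psi$ exactly into $U_{t_*}\psi$, which is $U_0\psi$ with the two nodes interchanged.

Now regard $U_0$ as a channel whose output is the cell of the sender and whose environment is the cell of the receiver. For the symmetric diagonal input with $p=x_0+y_0$ its coherent information is $s(x_0)-s(y_0)$. We use the quantum coding theorem \cite{LSD} in the following form. For $0<q<s(x_0)-s(y_0)$, one can encode $\lfloor Nq/\ln2\rfloor$ qubits of a maximally entangled state $\Phi$ isometrically into $N$ channel inputs. A unitary decoder $\mathcal D$ on the $N$ outputs and an ancilla then produces $\Phi\otimes\zeta$, up to a norm error $\delta_N\to0$. Here $\zeta$ is a pure state of the remaining decoder registers and the $N$ environments. Its Schmidt rank is at most $(\nu+1)^N$.

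Suppose that the nodes share $\zeta$. The sender applies $\mathcal D^\dagger$ to the message and to its part of $\zeta$. Up to the error $\delta_N$, this prepares the encoded message acted on by $U_0^{\otimes N}$. After $N$ elementary steps the roles of the nodes are interchanged. The receiver can therefore apply the same $\mathcal D$ and obtain the message, with total norm error at most $2\delta_N$. What remains is $\zeta$ with its halves interchanged. By the Schmidt decomposition, local unitaries restore $\zeta$ itself. Reversing a decoder and recycling entanglement are established techniques \cite{Duality,BHLS}. Here the time-reversal symmetry of the step ensures that no entanglement is consumed.

The state $\zeta$ can be distributed once by the first protocol, with failure probability $1/N$ and in a time $O(N/\Gamma)$. We then use it for $k_N$ blocks, where $k_N\to\infty$ and $k_N\delta_N\to0$. The total error vanishes and the preparation time becomes negligible. Every rate below
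\begin{equation*}
\frac{\varphi}{\ln2}\,\frac{s(x_0)-s(y_0)}{x_0-y_0}
\end{equation*}
is thus attainable. Finally let $x_0,y_0\to p_*=c_\nu/(1+c_\nu)<1/2$ and $\varphi\to\Gamma p_*$. Since $p_*s'(p_*)=c_\nu$, this proves $C\ge c_\nu\Gamma/\ln2$.

It remains to show that no protocol is faster. A calculation for exactly dark states would not suffice, because a rare escape could affect a very large memory. We therefore consider arbitrary controls and follow the mean entanglement of quantum trajectories, a quantity studied in Ref.~\cite{Nha}. The solution of Eq.~(\ref{master}), including the reference, is the average of pure states $\varrho=\ket\Psi\bra\Psi$ undergoing quantum state diffusion \cite{Gisin}. Their drift is given by Eq.~(\ref{master}), and their noise term is
\begin{equation*}
\sum_\lambda(J_\lambda-\langle J_\lambda\rangle)\varrho\,d\omega_\lambda+\text{H.c.}
\end{equation*}
The independent complex Wiener increments satisfy $|d\omega_\lambda|^2=dt$ and $d\omega_\lambda^2=0$. This representation is only a mathematical device and involves no actual measurement.

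Let $\varrho_B$ be the reduced state of the receiving node. We use the smoothed entropy
\begin{equation*}
S_\delta=-\mathrm{Tr}\,(\varrho_B+\delta)\ln(\varrho_B+\delta),\qquad\delta>0 .
\end{equation*}
At a given instant write $\Psi=\sum_i\sqrt{\pi_i}\ket i\ket i$, where the first factor comprises sender and reference. Unused levels are added so that both Schmidt bases are complete. For each polarization and each ordered pair $i\ne j$ put
\begin{gather*}
x=\pi_i,\quad y=\pi_j,\quad\alpha=(A_\lambda)_{ji},\quad\beta=-(B_\lambda)_{ij},\\
\gamma=\alpha\sqrt x-\beta\sqrt y,\qquad\Delta=\frac{\ln(x+\delta)-\ln(y+\delta)}{x-y},
\end{gather*}
with $\Delta=1/(x+\delta)$ for $x=y$. The number $\gamma$ is the component of $J_\lambda\Psi$ along $\ket j\ket i$.

The local Hamiltonians do not change the entropy. The decay of the receiver moves the weight $y|\beta|^2dt$ from $(\varrho_B)_{jj}$ to $(\varrho_B)_{ii}$. The coupling term $[A_\lambda\varrho,B_\lambda^\dagger]+\text{H.c.}$ of Eq.~(\ref{master}) moves the weight $2\sqrt{xy}\,\mathrm{Re}(\alpha\beta^*)dt$ in the opposite direction. The net flow from $i$ to $j$ is
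\begin{align*}
I&=2\sqrt{xy}\,\mathrm{Re}(\alpha\beta^*)-y|\beta|^2\\
&=y|\beta|^2+2\sqrt y\,\mathrm{Re}(\gamma\beta^*),
\end{align*}
and it contributes $\Delta(x-y)I$ to the drift of $S_\delta$.

The coefficient of $d\omega_\lambda$ in $(d\varrho_B)_{ij}$ is $\gamma\sqrt y$. In the second derivative of $S_\delta$ along a Hermitian matrix $E$, each $|E_{ij}|^2$ appears with the weight $-\Delta$. The It\^o correction thus adds $-\Delta y|\gamma|^2$ for each ordered pair. Its diagonal terms are nonpositive and can be dropped. The drift of $S_\delta$ is therefore at most $\sum\Delta P$, summed over $\lambda$ and $i\ne j$, with
\begin{align}
P&=(x-y)I-y|\gamma|^2\nonumber\\
&=2x\sqrt{xy}\,\mathrm{Re}(\alpha\beta^*)-xy\,(|\alpha|^2+|\beta|^2)\nonumber\\
&\le2|\alpha\beta|\,x\sqrt y\,(\sqrt x-\sqrt y).
\label{pair}
\end{align}

Only pairs with $x>y>0$ can contribute positively, and for them $\Delta\le\ln(x/y)/(x-y)$. We use $P\le(x-y)I$, Eq.~(\ref{tangent}), and $\sqrt y\ln(x/y)\le2\sqrt x/e$. This yields, for all pairs,
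\begin{equation*}
\Delta P\le c_\nu(y+x/\nu)|\beta|^2+\frac4e\sqrt x\,|\beta\gamma| .
\end{equation*}
The sums are controlled by
\begin{gather*}
\sum y|\beta|^2\le\langle B^\dagger B\rangle,\qquad\sum x|\beta|^2\le\langle BB^\dagger\rangle,\\
\sum|\gamma|^2\le\langle J^\dagger J\rangle .
\end{gather*}
Moreover $B^\dagger B+BB^\dagger/\nu\le\Gamma$, because the ground and excited populations of the receiving atom add up to at most one. By the Cauchy-Schwarz inequality the drift is at most
\begin{equation*}
c_\nu\Gamma+\frac4e\sqrt{\nu\Gamma\langle J^\dagger J\rangle}.
\end{equation*}
The noise in $S_\delta$ has bounded coefficients and averages to zero. We average, integrate, and let $\delta\to0$. The initial entanglement vanishes and the square root is concave, so the mean final entropy of $\varrho_B$ obeys
\begin{equation}
\bar S\le c_\nu\Gamma T+\frac4e\sqrt{\nu\Gamma T\,\mathcal N}.
\label{converse}
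\end{equation}
Here $\mathcal N$ is the mean number of escaped photons. The dimensions of the memories do not appear.

On each trajectory the entropy of $\varrho_B$ is at least the coherent information from the reference to the receiver. Coherent information is convex in the state and cannot grow when the receiver discards registers \cite{Wilde}. We may thus average over trajectories, keep only the $n$ output qubits, and twirl them together with the reference into an isotropic state. If the infidelity with $\Phi$ is at most $\epsilon$, this state has maximally mixed marginals and entropy at most $(1+2n\epsilon)\ln2$. Hence
\begin{equation}
\bar S\ge[(1-2\epsilon)n-1]\ln2 .
\label{fano}
\end{equation}
A first escape occurs with probability at most $\epsilon$, and later ones occur at a rate of at most $2\Gamma$. Thus $\mathcal N\le\epsilon(1+2\Gamma T)$. Equations (\ref{converse}) and (\ref{fano}) now give $C\le c_\nu\Gamma/\ln2$, which completes the proof of Eq.~(\ref{main}).

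The same bound holds for all protocols with vanishing infidelity and $\mathcal N=o(\Gamma T)$. It also survives finitely many rounds of local measurements and two-way classical communication, since these do not increase the mean entanglement entropy.

Even an arbitrary escaping flux allows only a bounded gain. Apply Eq.~(\ref{tangent}) with $\nu=1$ to $\sqrt x$ and $\sqrt y$. The last line of Eq.~(\ref{pair}) then gives $\Delta P\le4c_1x|\alpha\beta|$. As $\sum x|\alpha|^2\le\Gamma$ and $\sum x|\beta|^2\le\nu\Gamma$, we obtain $\bar S\le4c_1\sqrt\nu\,\Gamma T$. By Eq.~(\ref{fano}), every protocol with vanishing infidelity obeys
\begin{equation}
\limsup\frac nT\le\frac{4c_1\sqrt\nu\,\Gamma}{\ln2}\le4C .
\label{general}
\end{equation}
We have not determined the exact optimum in this wider class. It lies between $C$ and $4C$.

The rates are stable against small photon loss. For any rate below $C$, choose a finite protocol for which $[(1-2\epsilon)n-1]/T$ exceeds it. The argument leading to Eq.~(\ref{fano}) shows that the coherent information of this protocol per unit time also exceeds the rate. By continuity this remains true for sufficiently small loss. An outer code \cite{LSD} then attains the rate with vanishing infidelity. We make no claim for strongly lossy links.

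The main experimental demand is local control. The photon train needs $O(n)$ memory qubits per node, and operations between memory and atom must be fast compared with $\Gamma$ while remaining within the Markov approximation. Narrow lines with a nondegenerate ground state, such as the intercombination lines of ${}^{88}$Sr and ${}^{174}$Yb, are natural candidates. We have not optimized the gate count or included gate errors. The single-photon optimum (\ref{single}) needs only one driven storage level per polarization.

In conclusion, two atoms coupled through free space can exchange exactly $W(\nu/e)/\ln2$ qubits per lifetime with complete absorption. Separate single-photon wave packets fall short of this rate by more than a factor of two, even with optimal shaping and coding. A train of overlapping time-symmetric photons comes within half a percent of it for one or two polarizations, and its duration grows only additively with the message length and with $\ln(1/\epsilon)$.

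\end{document}
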